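\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\numberwithin{equation}{subsection}

\begin{document}

\title{Quiver varieties and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short uniform proof of the theorem of Malkin, Ostrik and
Vybornov that Lusztig's map embeds an $ADE$ quiver variety as a closed
subscheme of the scheme of representations of Lusztig's algebra. The
case-by-case study of traces on preprojective algebras is replaced by
one identity, which equates a sum of squares with the negative of another.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
G.~Lusztig \cite{L98, L00, L03} studied the affine quiver varieties of
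H.~Nakajima \cite{N} by means of a map $\vartheta$ to the variety of
representations of a certain associative algebra. For $ADE$ quivers he
showed that $\vartheta$ is finite and injective. The main theorem of
A.~Malkin, V.~Ostrik and M.~Vybornov \cite{MOV} says that $\vartheta$ is
in fact a closed immersion of schemes. Our aim is to give a simpler proof
of this theorem (Theorem \ref{Immersion} below) in its original
generality: for every $ADE$ quiver, all dimension vectors and all values
of the deformation parameter, over an algebraically closed field of
characteristic zero.

\subsection{}\label{Notation}
The difficulty lies in a statement about path algebras, for which we need
some notation. Let $Q$ be a quiver of $ADE$ type with vertices $I$ and
arrows $H$, and let $\overline{Q}$ be obtained by adding a reverse arrow
$a^*$ for each $a \in H$. We write $i \sim j$ for adjacent vertices. A path
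in $\overline{Q}$ is determined by its sequence of vertices and is written
$[i_0 i_1 \dots i_n]$; in particular $e_i = [i]$. Fix a field $k$. Let $P$
be the path algebra of $\overline{Q}$ over $k$, and let $P(n)$ be the span
of the paths of length $n$. Put
\begin{equation}\nonumber
\theta = \sum_{a \in H} (a \cdot a^* - a^* \cdot a)
= \sum_{i \in I} \sum_{j \sim i} \epsilon_{ij} \, [iji] \ ,
\end{equation}
where $\epsilon_{ij} = 1$ and $\epsilon_{ji} = -1$ when $[ij] \in H$.
A vector $\lambda \in k^I$ is identified with
$\sum_i \lambda_i e_i \in P(0)$. It determines two algebras:
\begin{itemize}
\item the deformed preprojective algebra
$\Pi^\lambda = P/(\theta - \lambda)$;
\item Lusztig's algebra $L^\lambda$, which is the space $P$ with the
product $f \circ g = f \cdot (\theta - \lambda) \cdot g$.
\end{itemize}

All we shall use about the Dynkin graph, besides the absence of loops and
multiple edges, is that there are positive integers $r_i$ with
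\begin{equation}\label{Rho}
2 r_i - \sum_{j \sim i} r_j = 2 \qquad \text{for all } i \in I \ .
\end{equation}
Indeed, write the sum of the positive roots as $2\rho = \sum_i r_i \alpha_i$.
Then \eqref{Rho} is the equality $(2\rho, \alpha_i) = 2$.

\subsection{}\label{Spanning}
Here is the algebraic statement.

\begin{theorem}
Let $\charac k = 0$ and $n \geq 1$. Then $P(n)$ is spanned by the
commutators $f \cdot g - g \cdot f$ of paths of total length $n$ together
with the elements $\theta \cdot f$, where $f$ is a path of length $n-2$.
\end{theorem}

By induction on the length it follows that $\Pi^\lambda$ is spanned by
commutators and the idempotents $e_i$. In this form the result is due to
\cite{MOV}. The proof there is an induction on the graph. It uses a
presentation of the algebra of paths based at the branch vertex, followed
by separate calculations with cyclic words for $D_n$, $E_6$, $E_7$ and $E_8$.
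Another route passes through the affine graph, the McKay correspondence,
the Morita equivalence with a skew group algebra \cite{CBH}, and the
Hochschild homology of that algebra (cf. \cite[8.6]{CBEG}). Schedler
\cite{S16} determined $\Pi^0/[\Pi^0,\Pi^0]$ over $\mathbb{Z}$, using
Gr\"obner computations in type $E$.

The proof below works directly with paths and does not distinguish between
types. From a linear form $\tau$ vanishing on the listed elements we build
a function $U$ on closed paths of length $n+2$. We then find that the
squared norm of $U$ is a negative multiple of a squared norm of $\tau$.

Since the argument uses the ordering of $\mathbb{Q}$, it does not recover
the extension of the algebraic statement to good positive characteristic,
which is also proved in \cite{MOV}. That extension plays no part in the
immersion theorem.

\subsection{}
The idea of adding two strands and then testing positivity comes from
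V.~Jones' work on subfactors \cite{J01}. In his language $\tau$ is, after
rescaling, a lowest weight vector in the planar algebra of the graph
\cite{J00}, and $U$ is a sum of its annular consequences. The restrictions
that positivity places on such vectors are studied in \cite{J01, JR}.
The operation of erasing a backtrack, by which we define $U$, also occurs
as part of Schedler's necklace cobracket \cite{S05}. Our contribution is to
apply Jones' idea to traces on preprojective algebras, and to reduce it to
the elementary Lemma \ref{Key}. No result of these papers is used.

\subsection{}
Section \ref{ProofSection} is the proof of Theorem \ref{Spanning}. In
Section \ref{VarietiesSection} we recall the map $\vartheta$ and deduce the
immersion theorem. This deduction follows \cite{MOV} and uses only standard
invariant theory.

\section{Proof of Theorem \ref{Spanning}}\label{ProofSection}

\subsection{Traces.}
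The elements listed in the Theorem have integer coordinates in the basis of
paths, so we may take $k = \mathbb{Q}$. Let $\tau: P(n) \to \mathbb{Q}$ be
a linear form which vanishes on them. We must show that $\tau = 0$.

If a path $f = [i \dots]$ is not closed then
$f = e_i \cdot f - f \cdot e_i$, so $\tau(f) = 0$. No path of length one is
closed, so we assume $n \geq 2$. Let $W_n$ be the set of words
$w = w_1 \dots w_n$ in the alphabet $I$ such that $w_s \sim w_{s+1}$ for
all $s \in \mathbb{Z}/n$. We identify $w$ with the closed path
$[w_1 \dots w_n w_1]$ and regard $\tau$ as a function on $W_n$.

Since $\tau$ kills commutators, it is invariant under rotation of words.
Next, suppose that both cyclic neighbours of some letter are equal to $i$.
Letting this letter vary while the others stay fixed, we have
\begin{equation}\label{Relation}
\sum_{j \sim i} \epsilon_{ij} \, \tau(\dots i\, j\, i \dots) = 0 \ ,
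\end{equation}
because after a rotation this sum is $\tau(\theta \cdot f)$ for a path $f$
of length $n-2$. (For $n = 2$ the two neighbours occupy the same position,
and $f = e_i$.)

\subsection{Erasing a backtrack.}\label{Key}
For $v \in W_{n+2}$ and $s \in \mathbb{Z}/(n+2)$ put
\begin{equation}\nonumber
u_s(v) =
\begin{cases}
\epsilon_{v_{s-1} v_s} \, r_{v_s} \,
\tau(v \text{ with $v_s$, $v_{s+1}$ erased})
& \text{if } v_{s-1} = v_{s+1} \ , \\
0 & \text{otherwise,}
\end{cases}
\end{equation}
and let $U(v) = \sum_s u_s(v)$. Rotating $v$ permutes the summands
cyclically, so $U$ is invariant under rotation.

\begin{lemma}
Let $w \in W_n$ and $i = w_1$. Then
\begin{equation}\nonumber
\sum_{j \sim i} \epsilon_{ij} \, U(i\,j\,w) = -2 \, \tau(w) \ .
\end{equation}
\end{lemma}

\begin{proof}
Write $v = i\,j\,w$, so that $v_1 = v_3 = i$, $v_2 = j$, $v_4 = w_2$ and
$v_{n+2} = w_n$. We compute $\sum_j \epsilon_{ij} u_s(v)$ for each $s$.

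For $s = 2$ we have $u_2(v) = \epsilon_{ij} r_j \tau(w)$ for every $j$, so
the sum is $\sum_{j \sim i} r_j \tau(w)$.

For $s = 1$ only $j = w_n$ contributes, and for $s = 3$ only $j = w_2$.
In both cases the shortened word is $w$ and
$u_s(v) = \epsilon_{ji} r_i \tau(w)$. Each of these two sums is therefore
$-r_i \tau(w)$.

For $4 \leq s \leq n+2$ none of the positions $s-1$, $s$, $s+1$ is the
position of $j$. So the condition $v_{s-1} = v_{s+1}$ and the coefficient
$\epsilon_{v_{s-1} v_s} r_{v_s}$ do not depend on $j$. If the condition
holds, then $j$ survives in the shortened word and both its neighbours are
still $i$. (For $s = n+2$ the neighbour $v_1$ is erased, but it is replaced
by $v_{n+1} = v_1$.) Hence the sum is zero by \eqref{Relation}.

The total is $(\sum_{j \sim i} r_j - 2 r_i) \, \tau(w)$, and \eqref{Rho}
gives the result.
\end{proof}

\subsection{The sum of squares.}
For a word $v$ let $r(v) = \prod_s r_{v_s} > 0$. Both $U$ and $r$ are
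invariant under rotation, so the sum $\sum_v u_s(v) U(v)/r(v)$ over
$W_{n+2}$ does not depend on $s$. Take $s = 2$. Then $u_2(v)$ vanishes
unless $v = i\,j\,w$ with $w \in W_n$, $i = w_1$ and $j \sim i$, in which
case
\begin{equation}\nonumber
\frac{u_2(v)}{r(v)}
= \frac{\epsilon_{ij} \, r_j \, \tau(w)}{r_i \, r_j \, r(w)}
= \epsilon_{ij} \, \frac{\tau(w)}{r_{w_1} r(w)} \ .
\end{equation}
Summing over $j$ by Lemma \ref{Key}, and then over $w$, we obtain
\begin{equation}\nonumber
\sum_{v \in W_{n+2}} \frac{U(v)^2}{r(v)}
= (n+2) \sum_{v \in W_{n+2}} \frac{u_2(v) \, U(v)}{r(v)}
= -2(n+2) \sum_{w \in W_n} \frac{\tau(w)^2}{r_{w_1} r(w)} \ .
\end{equation}
The left side is nonnegative, so $\tau(w) = 0$ for all $w$. This proves
Theorem \ref{Spanning}. \qed

\section{Quiver Varieties}\label{VarietiesSection}

From now on $k$ is algebraically closed and $\charac k = 0$. We fix
$\lambda \in k^I$ and finite dimensional $I$-graded vector spaces $D$
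and $V$.

\subsection{Varieties.}
Let $N$ be the vector space of triples $(x,p,q)$, where $x$ is a
representation of $\overline{Q}$ in $V$, and $p: D \to V$ and $q: V \to D$
are linear maps preserving the grading. We extend $x$ to a homomorphism
$P \to \End V$. The group $GL(V)$ of graded automorphisms of $V$ acts on
$N$ and preserves the closed subscheme $Z$ given by the moment map equation
\begin{equation}\label{Moment}
x(\theta - \lambda) = pq \ .
\end{equation}
Nakajima's scheme is
$\mathfrak{N}_{D,V,\lambda} = \Spec k[Z]^{GL(V)}$. We do not pass to the
reduced structure.

Lusztig's scheme $\mathfrak{L}_{D,\lambda}$ is the affine scheme of graded
representations of $L^\lambda$ in $D$. These are the linear maps
$\pi: P \to \End D$ which take $e_i \cdot P \cdot e_j$ into the block of
maps $D_j \to D_i$ and satisfy $\pi(f \circ g) = \pi(f)\pi(g)$. Its
coordinate ring is generated by the matrix entries of the operators
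$\pi(f)$.

The operators $q\,x(f)\,p$ are $GL(V)$-invariant, and on $Z$ equation
\eqref{Moment} gives
$q\,x(f)\,p \; q\,x(g)\,p = q\,x(f \circ g)\,p$. Thus the formula
$\pi(f) = q\,x(f)\,p$ defines a morphism
\begin{equation}\nonumber
\vartheta: \mathfrak{N}_{D,V,\lambda} \to \mathfrak{L}_{D,\lambda} \ .
\end{equation}

\subsection{Invariants.}\label{Invariants}
We use the theorem of Le Bruyn and Procesi \cite[Theorem 1]{LP}: in
characteristic zero, the polynomial invariants of the representations of a
finite quiver with a given dimension vector, under change of basis at all
vertices, are generated by the traces along oriented cycles.

Following Crawley-Boevey \cite{CB}, add to $\overline{Q}$ a vertex $\infty$
of dimension one, joined to each $i \in I$ by $\dim D_i$ arrows in each
direction. The space of representations of the new quiver is $N$. The group
$GL(V) \times k^\times$ has the same invariants on $N$ as $GL(V)$, because
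its scalar subgroup acts trivially. The trace along a cycle through
$\infty$ is a product of matrix entries of operators $q\,x(f)\,p$, and the
trace along any other cycle has the form $\Tr x(f)$. Finally, the
restriction $k[N]^{GL(V)} \to k[Z]^{GL(V)}$ is onto, since $GL(V)$ is
linearly reductive. Hence $k[\mathfrak{N}_{D,V,\lambda}]$ is generated by
the entries of $q\,x(f)\,p$ and the functions $\Tr x(f)$, for $f \in P$
(cf. also \cite[Section 1]{L98}).

\subsection{The immersion.}\label{Immersion}
We can now prove the main theorem of \cite{MOV}.

\begin{theorem}
The morphism
$\vartheta: \mathfrak{N}_{D,V,\lambda} \to \mathfrak{L}_{D,\lambda}$
is a closed immersion of schemes.
\end{theorem}

\begin{proof}
Both schemes are affine, so we must show that the image $S$ of
$\vartheta^*$ is all of $k[\mathfrak{N}_{D,V,\lambda}]$. The subalgebra $S$
contains the entries of every $q\,x(f)\,p$. By \ref{Invariants} it remains
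to check that $\Tr x(f) \in S$ for $f \in P(n)$, and we do this by
induction on $n$.

For $n = 0$ the function $\Tr x(f)$ is constant. For $n \geq 1$, Theorem
\ref{Spanning} reduces us to the case where $f$ is either a commutator or
$\theta \cdot g$ with $g \in P(n-2)$. A commutator has trace zero. In the
second case \eqref{Moment} gives the following equality in $k[Z]$:
\begin{equation}\nonumber
\Tr x(\theta \cdot g)
= \Tr x(\lambda \cdot g) + \Tr \bigl( q\,x(g)\,p \bigr) \ .
\end{equation}
The first term lies in $S$ by induction, as $\lambda \cdot g \in P(n-2)$.
The second is a sum of entries of $q\,x(g)\,p$, so it lies in $S$ too.
\end{proof}

\end{document}
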